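# Contractions and minor-closed classes of transversal matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise when the contraction $M/X$ of a transversal matroid by an arbitrary set is transversal. If $M$ has $n$ elements and $X$ has rank $k$, the criterion can be tested in time $n^{2k+O(1)}$. For $k=1$ it replaces a criterion of Toft, one direction of which we show to be false. We also prove that the transversal matroids whose lattice of cyclic flats has no crown form a minor-closed class, and that this class contains almost all transversal matroids. Finally, it is coNP-complete to decide whether a given contraction of a transversal matroid is transversal, and whether all of its minors are.

## 1. Introduction

Transversal matroids are closed under deletion but not under contraction. This raises two questions: which contractions of a transversal matroid are transversal, and which matroids have only transversal minors? We call the latter matroids *hereditarily transversal*. They form the largest minor-closed class of transversal matroids.

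### Previous results

Bastida [2] gave a polynomial-time algorithm that decides whether a *single-element* contraction of a transversal matroid is transversal. As he notes, it cannot be iterated, since $M/\{e,f\}$ may be transversal when neither $M/e$ nor $M/f$ is. He placed the problem for general $X$ in $\Sigma_2^p$ and left open whether it lies in NP or in P.

Toft [16] proposed a structural criterion for one element. Let $(A_i)$ be a presentation of $M$ by $r(M)$ sets. A graph on $\{i:e\in A_i\}$ is *presenting* if, for all distinct vertices $i,j$, the vertices $u$ with $A_u\subseteq \mathrm{cl}^*_M(A_i\cup A_j)$ induce a connected subgraph. Theorem 1.1 of [16] asserts that $M/e$ is transversal if and only if an edge-minimal presenting graph is a tree. Theorem 1.2 of [16] builds a presentation of $M/e$ from such a tree.

Using this construction, Toft showed that *path-circular* matroids form a minor-closed class of transversal matroids. This class extends the bicircular [14] and multi-path [7] matroids. Another such class, due to Bonin and de Mier [6], consists of the matroids whose lattice of cyclic flats has width at most two. Each of these classes has only $2^{O(n\log n)}$ members on an $n$-element set (see Section 5).

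### A counterexample

The "only if" direction of [16, Theorem 1.1] is false. Let $L_1,L_2,L_3$ be disjoint 3-element sets, let $E=L_1\cup L_2\cup L_3\cup\{e\}$, and let $M$ be the rank-4 matroid presented by
$$A_i=L_i\cup\{e\}\quad(i=1,2,3),\qquad A_4=E .$$
Each $L_l$ is a circuit. So, for $\{i,j,l\}=\{1,2,3\}$, its complement $A_i\cup A_j$ is a hyperplane of $M^*$. This hyperplane contains no presentation set other than $A_i$ and $A_j$. Hence every presenting graph contains the triangle on $\{1,2,3\}$.

However, the bases of $M/e$ are all 3-element sets other than $L_1,L_2,L_3$. So $M/e$ is transversal, with presentation $(L_1\cup L_2,\,L_1\cup L_3,\,L_2\cup L_3)$.

The gap is in the proof of [16, Lemma 3.5], where a deleted edge need not lie on the cycle under consideration. The tree construction and its application to path-circular matroids are not affected.

### New results

Let $M$ be a transversal matroid of rank $r$ on an $n$-element set $E$, with presentation $(A_i)_{i\in I}$, where $|I|=r$. Let $X$ be an independent set of size $k$, and put $P=M/X$ and $E'=E-X$. Independence is no restriction, because $M/X=(M\backslash(X-X_0))/X_0$ for any basis $X_0$ of $X$.

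For $U\subseteq I$, write $A(U)=\bigcup_{i\in U}A_i$, and let $G_U$ be the union of the circuits of $P$ that are disjoint from $A(U)$. Let $\mathcal G_m=\{G_U:|U|\le m\}$, regarded as a set without repetitions. Define $\beta:\mathcal G_{2k+1}\to\mathbb Z$ by the triangular system
$$\sum_{H\in\mathcal G_{2k+1},\ H\supseteq G}\beta(H)=r(P)-r_P(G)\qquad(G\in\mathcal G_{2k+1}).\tag{1}$$

**Theorem 1.** *The matroid $M/X$ is transversal if and only if both of the following hold.*

*(i) The function $\beta$ is nonnegative, and it vanishes outside $\mathcal G_{k+1}$.*

*(ii) Let $\mathcal B$ consist of $\beta(G)$ copies of $E'-G$ for each $G\in\mathcal G_{k+1}$. Whenever $|U|\le 2k+1$, every circuit of $M[\mathcal B]$ disjoint from $A(U)$ is contained in $G_U$.*

*In that case $\mathcal B$ is the maximal presentation of $M/X$. The conditions can be tested, and $\mathcal B$ found, in time $n^{2k+O(1)}$.*

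The recursion (1) is the dual of Mason's [13], restricted to a small family of sets. The plan of constructing a candidate presentation and then verifying it was used by Bastida for $k=1$.

A *crown* is a poset on $2m$ elements $x_t,y_t$ ($t\in\mathbb Z_m$, $m\ge3$) whose only strict relations are $x_t<y_t$ and $x_t<y_{t+1}$. A lattice is *crown-free* if no induced subposet is a crown. A matroid $M$ is *crown-free* if its lattice $\mathcal Z(M)$ of cyclic flats is.

**Theorem 2.** *The crown-free transversal matroids form a minor-closed class. Conversely, every finite lattice that contains a crown is isomorphic to $\mathcal Z(M)$ for some transversal matroid $M$ that is not hereditarily transversal.*

So no weaker condition on the abstract lattice $\mathcal Z(M)$ forces a transversal matroid to be hereditarily transversal. The class contains the Bonin–de Mier class and all transversal paving matroids. It does not contain all bicircular matroids, but its union with the path-circular matroids is again minor-closed. It is also as large as a class of transversal matroids can be, asymptotically.

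**Theorem 3.** *All but a fraction $e^{-\Omega(n)}$ of the transversal matroids on $\{1,\dots,n\}$ are paving, and hence crown-free and hereditarily transversal. The number of transversal matroids on this set is*
$$(1+o(1))\sum_{r=0}^n\frac{N_r^{\,r}}{r!}=2^{(\gamma+o(1))n^2},\qquad\text{where } N_r=\sum_{j\ge r}\binom nj .$$
*Here $\gamma=\max_{0\le x\le1}xh(x)\approx0.617$, and $h$ is the binary entropy function.*

Finally, we settle the complexity of both questions. Transversal matroids are given by presentations.

**Theorem 4.**

*(a) Deciding whether $M/X$ is transversal is coNP-complete. Unless the Exponential Time Hypothesis fails, it cannot be decided in time $f(k)n^{o(k)}$ for any computable function $f$.*

*(b) Deciding whether $M$ is hereditarily transversal is coNP-complete, even if all circuits of $M$ have at least $r(M)-1$ elements.*

Part (a) answers Bastida's question and shows, under that hypothesis, that the exponent in Theorem 1 is optimal up to a constant factor. Part (b) concerns the problem that motivated [16]: unless $\mathrm{NP}=\mathrm{coNP}$, the largest minor-closed class has no description that gives polynomially checkable certificates of membership. The bound $r(M)-1$ is sharp, since by Theorem 2 the answer is always yes when $M$ is paving.

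## 2. Preliminaries

A set is *cyclic* if it is a possibly empty union of circuits. We write $\mathrm{cyc}(Y)$ for the union of the circuits contained in $Y$. A cyclic set stays cyclic when a disjoint set is contracted. A set *misses* another if the two are disjoint.

For a family $\mathcal A=(A_i)_{i\in I}$ of subsets of $E$, let $M[\mathcal A]$ be its transversal matroid. For $Y\subseteq E$, put
$$s(Y)=\{i\in I:A_i\cap Y\ne\emptyset\},\qquad a(Y)=I-s(Y).$$
We call $s(e)$ the *support* of the element $e$. We use three standard facts [3, 4, 5].

* **(T1)** In $M[\mathcal A]$, the rank of $Y$ is at most $|s(Y)|$, with equality if $Y$ is cyclic. In particular, a circuit $C$ meets exactly $|C|-1$ of the sets.
* **(T2)** Every presentation of a rank-$r$ transversal matroid contains a presentation by $r$ sets, namely those matched to any one basis. There is also a presentation by $r$ cocircuits.
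* **(T3)** In a presentation by $r$ sets, replacing every $A_i$ by $E-\mathrm{cyc}(E-A_i)$ gives a presentation, called the *maximal presentation*. Up to order it depends only on the matroid, and the complements of its sets are cyclic flats.

For a matroid $P$, write $c(Y)=r(P)-r_P(Y)$ for the *corank* of $Y$. The following consequence of (T1) is our test for non-transversality.

* **(T4)** If $P$ has more than $r(P)$ cyclic sets of corank one, and the union of any two of them is spanning, then $P$ is not transversal.

Indeed, in a presentation by $r(P)$ sets, each of these cyclic sets would miss a member, and no two could miss the same member.

Now let $M$, $I$, $X$, $P$ and $E'$ be as in Theorem 1. For $J\subseteq I$, let $\rho(J)$ be the largest number of indices of $J$ that can be matched into $X$. For $Y\subseteq E'$, put
$$\nu(Y)=|a(Y)|-\rho(a(Y)).$$
The corank $c$ is always taken in $P$.

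**Lemma 5.** *For $Y\subseteq E'$ we have $c(Y)\ge\nu(Y)$, with equality if $Y$ is cyclic in $P$.*

*Proof.* We have $c(Y)=r-r_M(Y\cup X)$. A matching between $Y\cup X$ and $I$ uses at most $\rho(a(Y))$ indices of $a(Y)$. This gives the inequality.

Suppose that $Y$ is cyclic in $P$, and let $Z=\mathrm{cyc}_M(Y\cup X)$. Every circuit of $P$ has the form $C-X$ for a circuit $C$ of $M$, so $Y\subseteq Z$. The elements of $X-Z$ are coloops of $M|(Y\cup X)$. By (T1),
$$c(Y)=r-r_M(Z)-|X-Z|=|a(Z)|-|X-Z|.$$
The sets indexed by $a(Z)$ miss $X\cap Z$, so $\rho(a(Z))\le|X-Z|$. Also $a(Z)\subseteq a(Y)$, and $|J|-\rho(J)$ is nondecreasing in $J$. Hence
$$c(Y)\le|a(Z)|-\rho(a(Z))\le\nu(Y).\qquad\square$$

**Lemma 6.** *Let $\mathcal B$ be a family of $r-k$ subsets of $E'$. Suppose that every set $Y$ that is a circuit of $P$ or of $M[\mathcal B]$ misses exactly $\nu(Y)$ members of $\mathcal B$. Then $P=M[\mathcal B]$.*

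*Proof.* Such a set $Y$ meets exactly $r(P)-\nu(Y)$ members of $\mathcal B$. If $Y$ is a circuit of $P$, this number is $|Y|-1$ by Lemma 5, so $Y$ is dependent in $M[\mathcal B]$. If $Y$ is a circuit of $M[\mathcal B]$, this number is $|Y|-1$ by (T1). Lemma 5 then gives $r_P(Y)\le|Y|-1$, so $Y$ is dependent in $P$. Thus the two matroids have the same dependent sets. $\square$

## 3. Proof of Theorem 1

By the definition of $G_U$, every cyclic set $H$ of $P$ satisfies
$$H\subseteq G_U\iff U\subseteq a(H).\tag{2}$$
Both directions of the theorem follow from one lemma.

**Lemma 7.** *Let $(F_\ell)$ be a finite family of subsets of $E'$, and let $Y\subseteq E'$. Let $U$ be a largest subset of $a(Y)$ that can be matched into $X$, so that $|U|\le k$. Consider the multisets*
$$\mathcal S=\big(G_{U\cup\{j\}}:j\in a(Y)-U\big),\qquad\mathcal T=\big(\mathrm{cyc}_P(F_\ell\cap G_U):F_\ell\supseteq Y\big).$$
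*Suppose that each member $H$ of $\mathcal S$ or $\mathcal T$ contains $Y$ and lies in exactly $c(H)$ of the sets $F_\ell$. Then $\mathcal S=\mathcal T$. In particular, exactly $\nu(Y)$ of the sets $F_\ell$ contain $Y$.*

*Proof.* Let $H$ be a member of $\mathcal S$ or $\mathcal T$. It is cyclic and $Y\subseteq H\subseteq G_U$, so $U\subseteq a(H)\subseteq a(Y)$. Therefore $\rho(a(H))=|U|$, and Lemma 5 gives $c(H)=|a(H)-U|$. By (2), this is the number of members of $\mathcal S$ that contain $H$.

Next, $H\subseteq F_\ell$ holds if and only if both $Y\subseteq F_\ell$ and $H\subseteq\mathrm{cyc}_P(F_\ell\cap G_U)$. So $c(H)$ is also the number of members of $\mathcal T$ that contain $H$.

If $\mathcal S\neq\mathcal T$, an inclusion-maximal set $H$ with different multiplicities in $\mathcal S$ and $\mathcal T$ contradicts the equality of these two counts. The last assertion follows because $|\mathcal S|=\nu(Y)$. $\square$

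**Necessity.** Suppose that $P$ is transversal, with maximal presentation $(E'-F_\ell)$. By (T1), every cyclic set $H$ of $P$ lies in exactly $c(H)$ of the sets $F_\ell$.

Let $Y$ be one of the $F_\ell$. Since $Y$ is cyclic, (2) shows that all members of $\mathcal S$ and $\mathcal T$ contain $Y$. So Lemma 7 applies. The set $Y=\mathrm{cyc}_P(Y\cap G_U)$ belongs to $\mathcal T$, and hence to $\mathcal S$. Thus every $F_\ell$ lies in $\mathcal G_{k+1}$.

The multiplicity function of the family $(F_\ell)$ therefore solves (1), so it equals $\beta$. This proves (i), and it shows that $\mathcal B$ is the maximal presentation of $P$. Condition (ii) then holds by the definition of $G_U$.

**Sufficiency.** Assume (i) and (ii). Write $\mathcal B=(E'-F_\ell)$, where $F_\ell=G_{U_\ell}$ and $|U_\ell|\le k+1$. By (1), every $H\in\mathcal G_{2k+1}$ lies in exactly $c(H)$ of the sets $F_\ell$.

Let $Y$ be the empty set, a circuit of $P$, or a circuit of $M[\mathcal B]$. By (2) in the first two cases, and by (ii) in the third,
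$$Y\subseteq G_V\quad\text{whenever }V\subseteq a(Y)\text{ and }|V|\le2k+1.\tag{3}$$
Choose $U$ as in Lemma 7. If $F_\ell\supseteq Y$, then $U_\ell\subseteq a(Y)$, and (2) gives
$$\mathrm{cyc}_P(F_\ell\cap G_U)=G_{U\cup U_\ell}.$$
So every member of $\mathcal S$ or $\mathcal T$ has the form $G_V$ with $V\subseteq a(Y)$ and $|V|\le2k+1$. By (3), Lemma 7 applies, and $Y$ misses exactly $\nu(Y)$ members of $\mathcal B$.

Taking $Y=\emptyset$ gives $|\mathcal B|=\nu(\emptyset)=r-k$. Lemma 6 now gives $P=M[\mathcal B]$.

**Running time.** There are at most $(n+1)^{2k+1}$ relevant sets $U$. Ranks in $P$ and in $M[\mathcal B]$, and hence the operator $\mathrm{cyc}$ in each, can be computed by bipartite matching.

Compute $\beta$ in order of decreasing set size. Reject as soon as a value is negative or the total exceeds $r-k$; neither can happen if $P$ is transversal. Each equation in (1) then involves $O(n)$ nonzero terms. Condition (ii) needs one computation of $\mathrm{cyc}$ for each $U$. The total time is $n^{2k+O(1)}$. $\square$

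## 4. Proof of Theorem 2

A family $\mathcal J$ of subsets of a finite nonempty set $S$ is *totally balanced* if there are no distinct points $i_t\in S$ and sets $J_t\in\mathcal J$ ($t\in\mathbb Z_m$, $m\ge3$) such that
$$J_t\cap\{i_1,\dots,i_m\}=\{i_t,i_{t+1}\}\quad\text{for all }t.$$
Brouwer and Kolen [8] proved that for such a family there is a point $i\in S$ such that the members containing $i$ form a chain (see also [1]).

A well-known consequence is that *there is a tree on $S$ in which every nonempty member of $\mathcal J$ induces a subtree.* To see this when $|S|>1$, delete $i$ from $S$ and from all members, and apply induction. Then attach $i$ as a leaf to another point of the smallest member that properly contains $\{i\}$. If there is no such member, attach it anywhere.

### Closure under minors

Let $M$ be transversal and crown-free, and let $e\in E$. The maps $G\mapsto\mathrm{cl}_M(G)$ and $G\mapsto\mathrm{cyc}_M(G\cup\{e\})$ send $\mathcal Z(M\backslash e)$ and $\mathcal Z(M/e)$, respectively, into $\mathcal Z(M)$. Both maps preserve inclusion, and both are undone by removing $e$. So they are order embeddings, and $M\backslash e$ and $M/e$ are crown-free. (This observation appears for antichains in [6] and for arbitrary posets in [12].)

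It remains to show that $M/e$ is transversal. We may assume that $e$ is not a loop. Take the maximal presentation $(A_i)$ of $M$, and put
$$F_i=E-A_i,\qquad S=s(e),\qquad\mathcal J=\{a(Z)\cap S:Z\in\mathcal Z(M)\}.$$

We claim that $\mathcal J$ is totally balanced. Otherwise there are cyclic flats $Z_t$ and $F_{i_t}$ ($t\in\mathbb Z_m$, $m\ge 3$) such that $Z_t\subseteq F_{i_u}$ exactly when $u\in\{t,t+1\}$. A containment between two of the $Z_t$, between two of the $F_{i_u}$, or of some $F_{i_u}$ in some $Z_t$, would violate this pattern by transitivity. So these flats form a crown, a contradiction.

Choose a tree $\tau$ on $S$ as above. Following Toft's construction, let $\mathcal B$ consist of the sets $A_i$ for $i\notin S$, together with the *edge sets* $(A_i\cup A_j)-\{e\}$ for $ij\in E(\tau)$. We check directly that $M/e=M[\mathcal B]$.

Let $Y$ be independent in $M/e$, and match $Y\cup\{e\}$ into $I$. Root $\tau$ at the index matched to $e$. Replace each other matched index of $S$ by the edge to its parent. This matches $Y$ into $\mathcal B$.

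Now let $C$ be a circuit of $M/e$. There are two cases.

* *$C\cup\{e\}$ is a circuit of $M$.* By (T1), $C$ meets $|C|-|S|$ of the sets $A_i$ with $i\notin S$. It also meets at most $|S|-1$ edge sets.
* *$C$ is a circuit of $M$.* By (T1), $|s(C)|=|C|-1$ and $a(C)=a(\mathrm{cl}_M(C))$. So $J=a(C)\cap S$ belongs to $\mathcal J$ and contains at least $|J|-1$ edges of $\tau$. Hence $C$ meets at most $|S|-|J|=|s(C)\cap S|$ edge sets.

In both cases $C$ meets at most $|C|-1$ members of $\mathcal B$, so it is dependent in $M[\mathcal B]$. Thus $M/e=M[\mathcal B]$.

### The converse

We adapt the construction in [6, Theorem 2.1]. Let $\Lambda$ be a finite lattice containing a crown $(x_t,y_t)_{t\in\mathbb Z_m}$. Put
$$I=\Lambda-\{\hat1\},\qquad R=\{y_1,\dots,y_m\}\subseteq I,\qquad S_z=\{i\in I:i\not\ge z\}\quad(z\in\Lambda).$$
The map $z\mapsto S_z$ is an order embedding. It satisfies $S_{z\vee z'}=S_z\cup S_{z'}$, $S_{\hat 0}=\emptyset$ and $S_{\hat1}=I$.

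Define a transversal matroid $M$ with index set $I$ and the following elements:

* for each $z\in\Lambda$, a set $E_z$ of $|I|+1$ elements with support $S_z$;
* a set $X$ consisting of one element with support $R$ and, for each $i\in I-R$, one element with support $\{i\}$.

Then $r(M)=|I|$. Each $E_z$ is cyclic of rank $|S_z|$, and its closure is the cyclic flat $Z_z=\{f:s(f)\subseteq S_z\}$.

Let $Z$ be any cyclic flat of $M$. Then $s(Z-X)=S_z$ for some $z$. The elements of $X$ have disjoint supports. So an index in $s(Z)-S_z$ would lie in the support of exactly one element of $Z$, and that element would be a coloop of $M|Z$. Hence $s(Z)=S_z$, and (T1) gives $Z=Z_z$. Thus $\mathcal Z(M)\cong\Lambda$.

The set $X$ is independent, $r(M/X)=m-1$, and $\nu(Y)=\max\{|a(Y)\cap R|-1,\,0\}$. Moreover $a(E_{x_t})\cap R=\{y_t,y_{t+1}\}$. By Lemma 5, the $m$ cyclic sets $E_{x_t}$ have corank one in $M/X$, and the union of any two is spanning. By (T4), $M/X$ is not transversal. $\square$

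**Corollary 8.** *A transversal matroid with at most two nonempty cyclic flats of corank at least two is crown-free, and hence hereditarily transversal. This applies to every transversal paving matroid.*

*Proof.* A crown has at least three lower members. Each is nonempty and lies in two incomparable flats, so each has corank at least two. In a paving matroid, every nonempty cyclic flat has corank at most one. $\square$

## 5. Proof of Theorem 3

Let $t_{n,r}$ be the number of rank-$r$ transversal matroids on $E=\{1,\dots,n\}$.

**Upper bound.** Take a presentation by $r$ cocircuits $A_i$. If the hyperplane $E-A_i$ has fewer than $r$ elements, then it is independent, and by (T3) we may replace $A_i$ by $E$. So there is a presentation in which every complement is empty or has at least $r$ elements. Counting multisets gives
$$t_{n,r}\le\binom{N_r+r}{r}\le(N_r+1)^r.\tag{4}$$

**The relevant ranks.** Put $g(x)=x$ for $x\le1/2$ and $g(x)=xh(x)$ for $x\ge1/2$. The function $g$ is strictly concave on $[1/2,1]$, and $g'(0.69)>0>g'(0.72)$. So $g$ attains its maximum $\gamma$ at a single point $x^*$, which lies in $(0.69,0.72)$.

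For $r\ge n/2$ we have the standard estimates
$$2^{nh(r/n)}/(n+1)\le N_r\le2^{nh(r/n)}.\tag{5}$$
Together with $N_r\le 2^n$, they give $(N_r+1)^r\le2^{n^2g(r/n)+n}$ for all $r$. They also give $N_r^{\,r}/r!=2^{\gamma n^2-O(n\log n)}$ for $r=\lfloor x^*n\rfloor$.

Call $r$ *central* if $0.69n\le r\le0.72n$. For some $\delta>0$, the non-central ranks contribute $O(2^{(\gamma-\delta)n^2})$ to each of $\sum_rt_{n,r}$ and $\sum_rN_r^{\,r}/r!$. For central $r$, the number $N_r$ is exponentially large, so (4) gives
$$t_{n,r}\le(1+e^{-\Omega(n)})\,N_r^{\,r}/r!.$$
It therefore suffices to find $(1-e^{-\Omega(n)})N_r^{\,r}/r!$ transversal paving matroids of each central rank $r$, with the error uniform in $r$.

**Good tuples.** Call a tuple $(H_1,\dots,H_r)$ of subsets of $E$, each of size at least $r$, *good* if
$$\Big|\bigcap_{i\in J}H_i\Big|\le r-|J|\qquad\text{for all }J\subseteq\{1,\dots,r\}\text{ with }|J|\ge2.\tag{6}$$
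Given a good tuple, let $M$ be the matroid presented by $(E-H_i)$. By (T1), a circuit $C$ with $|C|\le r-1$ would lie in $r-|C|+1\ge2$ of the sets $H_i$, contrary to (6). So all sets of size $r-1$ are independent.

It follows that each $H_i$ is cyclic of rank $r-1$. By (6) the $H_i$ are distinct proper subsets of $E$. Adding an element of $E-H_i$ to $H_i$ increases its rank, so $M$ is paving of rank $r$. By (T3), $(E-H_i)$ is its maximal presentation. Hence each matroid obtained in this way comes from exactly $r!$ good tuples.

**Almost all tuples are good.** Choose $H_1,\dots,H_r$ independently and uniformly from the $N_r$ sets of size at least $r$. By (5), and since $h(0.73)<h(0.72)$, all of them have size at most $0.73n$ with probability $1-e^{-\Omega(n)}$. Condition on any such sizes. The sets are then independent and uniformly distributed, given their sizes.

For $i\ne j$, the variable $|H_i\cap H_j|$ is hypergeometric with mean less than $0.54n$. By Hoeffding's inequality [11], it exceeds $0.6n$ with probability at most $\exp(-2(0.06)^2n)$. So, with probability $1-e^{-\Omega(n)}$, condition (6) holds whenever $2\le|J|\le0.09n$.

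If (6) fails for some $J$ with $|J|>0.09n$, then a set of size $u=r-|J|+1\ge1$ lies in every $H_i$ with $i\in J$. For given $u$, there are $\binom r{u-1}\binom nu\le n^{2u}$ choices for $J$ and this set. For each choice, the containment has probability at most $0.73^{u|J|}$. The total probability is at most
$$\sum_{u\ge1}\big(n^2\cdot0.73^{0.09n}\big)^u=e^{-\Omega(n)}.$$
Together with Corollary 8, this proves Theorem 3. $\square$

**Comparison with the earlier classes.** A lattice of width at most two is a union of two chains, and a matroid is determined by its cyclic flats and their ranks. So the Bonin–de Mier class has $2^{O(n\log n)}$ members on $E$.

In a path-circular matroid, each element is a path of a graph, its internal vertices have degree two, and its support is its vertex set. Delete the coloops and take the union of the remaining paths. By (T1), this graph has at most $n$ vertices. Each edge is a whole path or meets a vertex of degree two, so there are at most $3n$ edges. Each path is determined by its length and at most two initial vertices. This again gives $2^{O(n\log n)}$ matroids.

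## 6. Proof of Theorem 4

### Membership in coNP

**Proposition 9.** *Every non-transversal matroid $P$ has a certificate of non-transversality that has polynomial size and can be checked in polynomial time with a rank oracle.*

*Proof.* Let $P$ have rank $d$ and an $n$-element ground set $E$. A *state* is a family $(F_1,\dots,F_d)$ of cyclic sets, and initially all $F_i$ are empty. To *update* a state by a circuit $C$, find a set $K\subseteq\{1,\dots,d\}$ with
$$|K|=c(C),\qquad|\{i\in K:F_i\supseteq F_j\}|=c(F_j\cup C)\quad(1\le j\le d),\tag{7}$$
and replace $F_i$ by $F_i\cup C$ for every $i\in K$. If no such $K$ exists, the update *fails*.

The second group of equations in (7) is a triangular system for the numbers $|\{i\in K:F_i=F\}|$, where $F$ ranges over the distinct members of the state. So an update takes polynomial time, and its result is unique up to order.

A certificate is a sequence of at most $dn+1$ circuits, used for successive updates, of one of two kinds:

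* some update fails; or
* all updates succeed, and the sequence comes with an independent set of $P$ that is not a partial transversal of the final family $(E-F_i)$.

Suppose that $P$ has a presentation $(B_1,\dots,B_d)$. We claim that no update fails and that, up to order, $F_i$ is always the union of the circuits used so far that miss $B_i$. If this holds before an update, then $F_i\supseteq F_j$ if and only if $F_j$ misses $B_i$. By (T1), the set $K=\{i:B_i\cap C=\emptyset\}$ then satisfies (7), which proves the claim by induction. In particular $B_i\subseteq E-F_i$ throughout, so $P$ has no certificate.

Now suppose that $P$ is not transversal. As long as some circuit $C$ of $P$ is a partial transversal of $(E-F_i)$, update by $C$. After a successful update, $C$ meets at most $d-c(C)=|C|-1$ of the sets $E-F_i$, so some $F_i$ has grown. Hence there are at most $dn$ successful updates.

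If an update fails, we have a certificate. Otherwise we reach a transversal matroid in which every circuit of $P$ is dependent. This matroid is not $P$, so some independent set of $P$ is dependent in it. Again we have a certificate. $\square$

Ranks in minors of a transversal matroid can be computed in polynomial time. So both problems in Theorem 4 lie in coNP; for (b), the certificate also names the minor.

### Hardness in (a)

We encode cliques as short circuits, as in Stockmeyer's proof that the girth of a transversal matroid is NP-hard to compute (see [15]).

Let $k\ge5$, and let $\Gamma_0$ be a graph with $v_0\ge k+1$ vertices. Deciding whether $\Gamma_0$ has a $(k+1)$-clique is NP-complete [10]. Under the Exponential Time Hypothesis it cannot be done in time $f(k)v_0^{o(k)}$ [9].

Replace each vertex of $\Gamma_0$ by $v_0$ pairwise nonadjacent copies. The resulting graph $\Gamma$ has a vertex set $V$ of size $v=v_0^2$. If $\Gamma_0$ has no $(k+1)$-clique, then neither does $\Gamma$. Otherwise $\Gamma$ has at least $v_0^{k+1}\ge v^3$ of them.

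Attach $v-\deg(i)\ge1$ half-edges to each vertex $i$. Call the edges and half-edges *items*, and let $p\le v^2$ be their number. A set $J\subseteq V$ that spans $e(J)$ edges is avoided by exactly $p-v|J|+e(J)$ items. This number strictly decreases when a vertex is added to $J$. Put
$$\mu=p-v(k+1)+\binom{k+1}2,$$
so that $1\le\mu\le p$. A $(k+1)$-clique is avoided by exactly $\mu$ items. Every other set of at least $k+1$ vertices is avoided by at most $\mu-1$ items.

Let $E$ consist of $v$ copies of each item, together with a set $X$ of $k$ new elements. Let $I$ be the disjoint union of $V$ and a set $W$ of size $v(\mu-1)$. For $i\in V$, let $A_i$ consist of $X$ and all copies of the items incident with $i$. For $i\in W$, let $A_i=E$.

This family has a transversal, since half-edges can be used for $V$ and $|E|\ge|I|$. So it presents a matroid $M$ of rank $r=v\mu\le v^3$. The set $X$ is independent, and $\nu(Y)=\max\{|a(Y)|-k,\,0\}$.

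Let $C$ be a circuit of $P=M/X$. Then $|C|>|W|$, since otherwise we could match $C$ into $W$ and $X$ into $V$. If $C$ is not spanning, Lemma 5 shows that $a(C)$ consists of at least $k+1$ vertices. These vertices are avoided by more than $\mu-1$ items, so $a(C)$ is a $(k+1)$-clique.

Thus, if there is no such clique, all circuits of $P$ are spanning. Then $P$ is uniform, and hence transversal.

Suppose instead that such cliques exist. Each $(k+1)$-clique $J$ is avoided by $r>r(P)$ elements of $E-X$, so these elements contain a circuit $C_J$ of $P$. Since $a(C_J)\supseteq J$, this circuit is not spanning, and so $a(C_J)=J$. By Lemma 5, the circuits $C_J$ have corank one, and the union of any two is spanning. There are at least $v^3>r(P)$ of them, so $P$ is not transversal by (T4).

The reduction takes polynomial time and has $|X|=k$. This proves (a).

### Hardness in (b)

We reduce from Exact Cover by 3-Sets, which is NP-complete [10]. An instance consists of $3q$ points and $m$ triples, where $q,m\ge1$. It asks whether some of the triples partition the points.

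**Construction.** Put $b=m+3$ and replace each point by $b$ clones. This gives a set $V$ of size $3qb$. The triples become subsets $S_t\subseteq V$ of size $3b$, indexed by a set $T$ with $|T|=m$. Put
$$\kappa=q\binom{3b}2=|V|\,\frac{3b-1}2.$$
Let $I$ be the disjoint union of $V$, a set $D$ of size $|V|^2$, and a set $W$ of size $\kappa-|V|$. Note that $|W|\ge m+1$. Put $r=|I|=|D|+\kappa$.

Let $\mathcal K$ consist of all 2-element subsets of $V$ and all 1-element subsets of $D$. The transversal matroid $M$ has index set $I$ and the following elements:

* for each $K\in\mathcal K$, a *block* $E_K$ of $r$ elements with support $I-K$;
* each $t\in T$, with support $S_t\cup W$.

The construction has polynomial size. The matroid $M$ has rank $r$, and every block is cyclic. For each block element $x$, the set $T\cup\{x\}$ can be matched into $W$, so it is independent. Hence every circuit contains a block element and misses at most two presentation sets. By (T1), every circuit has at least $r-1$ elements.

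**Suppose that $X\subseteq T$ is an exact cover.** Consider the blocks $E_K$ with $K\subseteq D$ or with $K\subseteq S_t$ for some $t\in X$. There are $|D|+\kappa=r>r(M/X)$ of them, and each has $\nu(E_K)=1$.

For two different such blocks, $a(E_K\cup E_{K'})=K\cap K'$ is empty or is a single index of $V$. Since $X$ covers $V$, their union has $\nu=0$. By Lemma 5 and (T4), $M/X$ is not transversal.

**Suppose that there is no exact cover.** We show in three steps that $M$ is hereditarily transversal. In the first two steps, $X$ is either a subset of $T$ or consists of one block element. Call a subset of $I$ *live* if it is

* a singleton $\{i\}\subseteq V\cup D$ with $A_i\cap X=\emptyset$, or
* a pair $\{i,j\}\subseteq V$ such that $A_i\cap X$ and $A_j\cap X$ are the same one-element set.

Let $\lambda$ be the number of live sets.

*Step 1: $\lambda\le r-|X|-m$.*

If $X$ consists of one block element, then $\lambda\le2+\binom{|V|}2\le|D|\le r-1-m$.

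Now let $X\subseteq T$. For $t\in X$, let $p_t\le3b$ be the number of indices of $V$ covered by $t$ and by no other member of $X$. Give an index of $V$ weight $1$ if it is uncovered, weight $(p_t-1)/2$ if it is covered only by $t$, and weight $0$ otherwise. The total weight is $\lambda-|D|$.

Every weight is at most $(3b-1)/2$. Since $X$ is not an exact cover, the $b$ clones of some point have weight at most $1$. Therefore
$$\lambda\le|D|+\kappa-\tfrac32b(b-1)\le r-2m\le r-|X|-m.$$

*Step 2: $M/X$ is transversal.*

Let $\mathcal B$ consist of the sets $A(K)-X$ for all live $K$, together with $r-|X|-\lambda\ge m$ copies of $E-X$. The set $T-X$ is independent in both $M/X$ and $M[\mathcal B]$. So every circuit $Y$ of either matroid contains a block element, and $a(Y)$ is a subset of a member of $\mathcal K$.

The number of members of $\mathcal B$ missed by $Y$ is the number of live subsets of $a(Y)$. We check that this number is $\nu(Y)$. This is immediate if $|a(Y)|\le1$. If $a(Y)=\{i,j\}$, then both numbers are

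* $2$ if $A_i\cap X$ and $A_j\cap X$ are both empty;
* $1$ if exactly one of them is empty, or if they are the same one-element set;
* $0$ otherwise.

By Lemma 6, $M/X=M[\mathcal B]$.

*Step 3: $M/x$ is hereditarily transversal for every block element $x$.*

A nonempty cyclic flat $G$ of $M/x$ contains a block element, so $c(G)=\nu(G)\le2$. Equality requires that $a(G)=a(x)$ and that this set has two elements.

If two such flats have corank two, then so does their union by Lemma 5, and hence the flats are equal. So $M/x$ has at most one nonempty cyclic flat of corank at least two. By Step 2 and Corollary 8, it is hereditarily transversal.

Finally, every minor of $M$ is a restriction of $M/X$ for some independent set $X$. If $X\subseteq T$, the minor is transversal by Step 2. Otherwise $X$ contains a block element, and the minor is transversal by Step 3. Thus $M$ is hereditarily transversal if and only if there is no exact cover. This proves (b). $\square$
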